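\documentclass[10pt]{article}

\usepackage[english]{babel}
\usepackage[letterpaper,margin=2.4cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true, allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{df}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\law}{\operatorname{law}}

\title{Bernoullicity of skew products with Kochergin flow in the fiber:\\ a short proof by martingale coupling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider skew products over a mixing Anosov diffeomorphism with a Gibbs measure, in which an aperiodic H\"older cocycle of zero mean drives a Kochergin flow. Nowak showed that they are Bernoulli for almost every rotation number, provided that the singularity of the roof has exponent below $\frac12$. We give a short proof, which works for every irrational rotation number and every exponent below $1$.
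\end{abstract}

\tableofcontents

\section{Introduction}

A measure preserving system is Bernoulli if it is isomorphic to an independent process. Ornstein and Weiss \cite{OW} showed how to verify this for smooth systems by matching the futures of typical orbits. Their method is most effective when the center direction is isometric, and skew products over hyperbolic maps show that some restriction on the center is needed. Weakly mixing isometric extensions of Bernoulli shifts are Bernoulli by a theorem of Rudolph \cite{Ru}, whereas the skew products of Kalikow \cite{Kal} and Katok \cite{Kat} are $K$ but not Bernoulli. Recent positive results for other kinds of fibers can be found in \cite{Dou,DQ}.

When the fiber is a flow of zero entropy, both outcomes occur. Kanigowski, Rodriguez Hertz and Vinhage \cite{KRV} obtained non-Bernoulli examples from a cocycle of positive mean and a Kochergin flow \cite{Ko} with a strong singularity. For cocycles of zero mean, Dong and Kanigowski \cite{DK} proved Bernoullicity for a class of flows with slow divergence of orbits, including typical translation flows. Nowak \cite{No} then reached mixing fibers: he treated Kochergin flows with exponent $\gamma<1/2$ over almost every rotation.

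The purpose of this paper is to give a simpler proof of Nowak's theorem. The argument needs neither of his restrictions on the flow, so we state the result as follows. The definitions are in Section \ref{s:basic}.

\begin{theorem}\label{t:anosov}
Let $F:X\to X$ be a mixing Anosov diffeomorphism, $\mu_X$ the Gibbs measure of a H\"older potential, and $\varphi:X\to\R$ an aperiodic H\"older function with $\int\varphi\,d\mu_X=0$. Let $(K_t,M,\nu)$ be a Kochergin flow with any exponent $\gamma\in(0,1)$ over any irrational rotation. Then the map $(x,z)\mapsto(Fx,K_{\varphi(x)}z)$ on $(X\times M,\mu_X\times\nu)$ is Bernoulli.
\end{theorem}

A Markov partition gives a H\"older isomorphism from a mixing subshift of finite type with a Gibbs measure onto $(X,F,\mu_X)$, see \cite{Bo}. Theorem \ref{t:anosov} thus follows from its symbolic version.

\begin{theorem}\label{t:main}
Let $(\Sigma,\sigma)$ be a mixing subshift of finite type, $\mu$ the Gibbs measure of a H\"older potential, and $\varphi:\Sigma\to\R$ an aperiodic H\"older function with $\int\varphi\,d\mu=0$. Let $(K_t,M,\nu)$ be as in Theorem \ref{t:anosov}. Then
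\[
T(x,z)=(\sigma x,K_{\varphi(x)}z)
\]
is Bernoulli on $(\Sigma\times M,\mu\times\nu)$.
\end{theorem}

\paragraph{Outline of the proof}
After adding a coboundary, the Birkhoff sums $S_n$ of $\varphi$ form a martingale, which we regard as a random walk along an orbit of the flow. We have to couple two such walks, on the orbits of $z$ and $\bar z$, so that they see the same symbols and nearly the same points of $M$ during most of $N^2$ steps.

Let $q$ be a large denominator of the rotation number. After a time shift of size $O(q)$, the two orbits run at horizontal distance $O(1/q)$. Hence, for most $s$, the point $K_sz$ is close to $K_{s+D(s)}\bar z$, where the offset $D$ records the shear. In Section \ref{s:fiber} we deduce from the ergodic theorem that the shear is subquadratic. For these $s$ and $s'$,
\[
|D(s)-D(s')|\le\delta+\frac{\eta}{q}(s-s')^2,
\]
where $\delta$ is a fixed tolerance and $\eta$ is as small as we like.

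In Section \ref{s:coupling} we make $\bar S_n-S_n$ follow $D(S_n)$. The walks move independently until their difference is right, and then use the same symbols until a correction is needed. A correction of size $y$ takes on average $O((1+|y|)N)$ of the $N^2$ steps. By the inequality above, the total size of the corrections is controlled by a sum of squared increments of $S_n$. Orthogonality of martingale increments bounds its expectation by $O(\eta N^2/q)$. Counting also the initial shift, we lose a fraction $O(q/N+\eta N/q)$ of the steps. In Section \ref{s:final} we make this small by choosing first $N/q$ and then $\eta$.

The idea of adjusting the Birkhoff sums and then copying symbols comes from \cite{DK}, and the idea of repeating the adjustment to compensate for the shear comes from \cite{No}. There each adjustment must succeed within a block of prescribed length. This calls for sharp limit theorems on unstable sets, Denjoy--Koksma estimates and a hierarchy of block lengths. We let each correction take as long as it needs and estimate only its expected duration, which removes all three. The two ways of moving the walks are classical: they are modeled on Ornstein's coupling of random walks (see \cite{Li}) and on the coupling of chains with complete connections in \cite{BFG}. No result of \cite{No} is used.

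\section{Basic definitions and facts}\label{s:basic}

\subsection{Very weak Bernoulli partitions}

For probability measures $\Lambda,\Lambda'$ on words of length $L$ over a finite alphabet, let $\bar d(\Lambda,\Lambda')$ be the minimum, over all couplings, of the expected fraction of positions at which the two words differ. This is a metric, and it is convex in each argument.

Let $T$ be an automorphism of a Lebesgue space and $\mathcal R$ a finite partition. Write $\mathcal R(w)$ for the atom containing $w$, and $\mathcal R_i^j$ for the random word $(\mathcal R(T^nw))_{i\le n\le j}$.

\begin{df}
The partition $\mathcal R$ is \emph{very weak Bernoulli} (VWB) if for every $\epsilon>0$ there is $L$ such that
$\E\,\bar d\big(\law(\mathcal R_1^L\mid\mathcal R_{-k}^0),\law(\mathcal R_1^L)\big)<\epsilon$ for all $k\ge0$.
\end{df}

We use Ornstein's criterion, see \cite{Sh} and \cite[Theorems A and B]{OW}.

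\begin{theorem}\label{t:ornstein}
If there is an increasing sequence of VWB partitions whose iterates together generate the $\sigma$-algebra, then $T$ is Bernoulli.
\end{theorem}

In general the Bernoulli shift obtained here may have infinite entropy. In Theorem \ref{t:main} its entropy is that of the base, by the Abramov--Rokhlin formula, since the flow has zero entropy.

\begin{lemma}\label{l:vwb}
Let $\mathcal F$ be a $\sigma$-algebra for which all $\mathcal R_{-k}^0$ are measurable. Suppose that for every $\epsilon>0$ there are $L$ and a probability measure $\Lambda$ with
$\E\,\bar d\big(\law(\mathcal R_1^L\mid\mathcal F),\Lambda\big)\le\epsilon$. Then $\mathcal R$ is VWB.
\end{lemma}

\begin{proof}
By convexity the same bound holds for every sub-$\sigma$-algebra of $\mathcal F$. Apply this to the one generated by $\mathcal R_{-k}^0$ and to the trivial one, and use the triangle inequality.
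\end{proof}

\subsection{Gibbs measures on subshifts of finite type}

For $x\in\Sigma$ let $\xi_n=(\dots,x_{n-1},x_n)$ be its past at time $n$. Let $\Sigma^-$ be the space of pasts and $\mu^-$ the law of $\xi_0$. We write $\xi\sim_k\bar\xi$ if the last $k$ symbols of $\xi$ and $\bar\xi$ agree. The following facts come from Sinai's lemma and the Ruelle--Perron--Frobenius theorem for the reversed shift, see \cite{Bo,PP}.

\begin{enumerate}
\item Every H\"older function on $\Sigma$ is, up to the coboundary of a H\"older function, a H\"older function of $\xi_0$.
\item Under $\mu$, the sequence $(\xi_n)$ is a Markov chain which appends a symbol $v$ to $\xi$ with probability $p(v\mid\xi)$. This probability is H\"older in $\xi$. It is at least some $p_0>0$ when $\xi v$ is admissible, and is zero otherwise.
\item Let $Ph(\xi)=\sum_vp(v\mid\xi)h(\xi v)$. If $h$ is H\"older and $\int h\,d\mu^-=0$, then $P^kh\to0$ exponentially fast in a H\"older norm.
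\end{enumerate}
We write $\PP_\xi$ for the law of the chain started at $\xi$.

\begin{df}
A function $\varphi$ is \emph{aperiodic} if there are no $\lambda>0$, $\rho\in\R$ and measurable $h$ such that $\varphi+h\circ\sigma-h\in\rho+\lambda\Z$ almost everywhere.
\end{df}

Aperiodicity enters through the classical mixing local limit theorem (\cite{GH}; see \cite[Section 2.4]{DK} for this form). We use it only to know that certain sets are nonempty.

\begin{theorem}\label{t:llt}
Let $\varphi$ be H\"older, aperiodic and of zero mean, and put $S_n=\sum_{i=0}^{n-1}\varphi\circ\sigma^i$. For nonempty cylinders $U,V$ and a compact interval $I$ of positive length,
$\sqrt n\,\mu\big(U\cap\sigma^{-n}V\cap\{S_n\in I\}\big)$ converges to a positive limit.
\end{theorem}

\subsection{Kochergin flows}

Let $\T=\R/\Z$, let $\|a\|$ be the distance from $a\in\T$ to $0$, and let $\alpha$ be irrational. Let $f$ be $C^1$ on $\T\setminus\{0\}$, with $\inf f>0$, $\int f=1$ and
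\begin{equation}\label{e:roof}
f(a)\le C_f\|a\|^{-\gamma},\qquad |f'(a)|\le C_f\|a\|^{-1-\gamma}\qquad(a\ne0)
\end{equation}
for some $\gamma\in(0,1)$. The value at $0$ is irrelevant, and we set $f(0)=1$. Define $f^{(k)}$, $k\in\Z$, by $f^{(0)}=0$ and $f^{(k+1)}(a)=f^{(k)}(a)+f(a+k\alpha)$. The special flow acts on $M=\{(a,b)\in\T\times\R:0\le b<f(a)\}$ by
\[
K_t(a,b)=\big(a+k\alpha,\ b+t-f^{(k)}(a)\big),
\]
where $k$ is the integer for which this point lies in $M$. It preserves the Lebesgue measure $\nu$ on $M$. The Kochergin flows of exponent $\gamma$ in \cite{No} are of this form, with convex $f$ and exact power asymptotics for $f$ and $f'$ at $0$. We need only the upper bounds \eqref{e:roof}.

By a \emph{denominator} of $\alpha$ we mean an integer $q\ge1$ such that $|\alpha-q'/q|<1/q^2$ for some integer $q'$ coprime to $q$. There are infinitely many. The points $j\alpha$, $0\le j<q$, are within $1/q$ of the $q$ distinct multiples of $1/q$. Therefore every $\omega\in\T$ can be written as
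\begin{equation}\label{e:theta}
\omega=j\alpha+\theta\pmod 1,\qquad 0\le j<q,\quad|\theta|\le2/q.
\end{equation}

A finite partition $\Q$ of $M$ is \emph{regular} if $\nu$-almost every point is an interior point of its atom in $\T\times\R$. For example, let $\Q_k$ cut $M\cap\{b<k\}$ along the dyadic grid of mesh $2^{-k}$, with the rest of $M$ as one more atom. These partitions are regular, increase with $k$ and separate points.

\section{Coupling the Birkhoff sums of $\varphi$}\label{s:coupling}

This section concerns only the base. We begin with Gordin's martingale decomposition \cite{Go}.

\begin{lemma}\label{l:gordin}
In Theorem \ref{t:main} we may assume that $\varphi(x)=\phi(\xi_1)$, where $\phi$ is H\"older on $\Sigma^-$ and $P\phi=0$.
\end{lemma}

\begin{proof}
Adding a coboundary $h\circ\sigma-h$ to $\varphi$ preserves aperiodicity and the mean, and conjugates $T$ by $(x,z)\mapsto(x,K_{h(x)}z)$. We may therefore replace $\varphi$ first by a H\"older function $\phi_0(\xi_0)$ and then by $\phi_0(\xi_1)$. The function $h=\sum_{k\ge1}P^k\phi_0$ is H\"older. Put $\phi(\xi v)=\phi_0(\xi v)+h(\xi v)-h(\xi)$. Then $\phi(\xi_1)$ differs from $\phi_0(\xi_1)$ by a coboundary, and $P\phi=P\phi_0+Ph-h=0$.
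\end{proof}

From now on $S_n=\sum_{i=1}^n\phi(\xi_i)$. We consider two chains $(\xi_n)$ and $(\bar\xi_n)$, and mark with a bar everything that belongs to the second. All our couplings proceed step by step: given the joint history, the next two symbols are drawn from a coupling of $p(\cdot\mid\xi_n)$ and $p(\cdot\mid\bar\xi_n)$. Each chain then has the correct law, and both $S_n$ and $\bar S_n$ are martingales with respect to the joint history.

Fix $B\ge2$ with $|\phi|\le B/2$. Choose $C_0>0$ and $\vartheta\in(0,1)$ such that for $k\ge1$ and $\xi\sim_k\bar\xi$,
\[
|\phi(\xi)-\phi(\bar\xi)|+\sum_v|p(v\mid\xi)-p(v\mid\bar\xi)|\le C_0\vartheta^k.
\]
For the rest of the section fix $\delta\in(0,1)$ and $\ell\ge1$ with
\begin{equation}\label{e:ell}
\sum_{k\ge\ell}C_0\vartheta^k\le\delta/4.
\end{equation}
In particular, if $\xi\sim_\ell\bar\xi$ and both pasts are continued by the same word, then $|\bar S_n-S_n|\le\delta/4$ along that word. Constants below depend only on $\mu$, $\phi$ and $\delta$.

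\subsection{Reaching a fixed offset}

\begin{lemma}\label{l:steer}
There are $m\ge1$ and $c>0$ such that, for any $|t|\le B$, two independent chains started at any two pasts satisfy
\[
\PP\big(\xi_m\sim_\ell\bar\xi_m\ \text{ and }\ |\bar S_m-S_m-t|\le\delta\big)\ge c.
\]
\end{lemma}

\begin{proof}
Cover $[-B,B]$ by finitely many compact intervals $I$ of length $\delta/4$. Let $U$ range over the nonempty cylinders on the coordinates $1-\ell,\dots,0$, and let $V$ be one of them. By Theorem \ref{t:llt} there is $m\ge\ell$ for which all the sets $U\cap\sigma^{-m}V\cap\{S_m\in I\}$ are nonempty.

Given $\xi$ and $t$, take $U$ matching the last $\ell$ symbols of $\xi$, take $I\ni t$, and pick $x$ in the corresponding set. The word $x_1\dots x_m$ can follow $\xi$ and ends with the word defining $V$. Appended to $\xi$, it gives $|S_m-t|\le\delta/2$ by \eqref{e:ell}. Choose such a word for $(\xi,0)$ and another for $(\bar\xi,t)$. The two chains produce these words with probability at least $c=p_0^{2m}$.
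\end{proof}

The next lemma is a variant of the standard optional stopping estimate for the hitting time of a random walk.

\begin{lemma}\label{l:meet}
Run two independent chains from any two pasts. For $y\in\R$ put $Y_n=y+\bar S_n-S_n$, and let $\tau$ be the first $n\ge0$ with $\xi_n\sim_\ell\bar\xi_n$ and $|Y_n|\le\delta$. There is a constant $C_1$ such that for all integers $N\ge1$,
\[
\E(\tau\wedge N^2)\le C_1(1+|y|)N.
\]
\end{lemma}

\begin{proof}
We may assume $|y|<N$. The process $Y$ is a martingale with steps of size at most $B$. Let $\rho$ be the minimum of $\tau$, $N^2$ and the first time at which $|Y_n|\ge N$.

We first bound $\E|Y_\rho|$. Let $H$ be the number of $n<\tau$ with $|Y_n|\le B$. At each such time, Lemma \ref{l:steer} with $t=-Y_n$ shows that $\tau\le n+m$ with conditional probability at least $c$. Applying this at every $m$-th such time gives $\PP(H>km)\le(1-c)^k$, so $\E H\le m/c$. When $|Y_n|>B$, the next step cannot change the sign of $Y$, so the increment of $|Y|$ has conditional mean zero. At other times this increment is at most $B$. Hence
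\begin{equation}\label{e:first}
\E|Y_\rho|\le|y|+B\,\E H\le|y|+Bm/c.
\end{equation}

Next we bound $\E\rho$. By Lemma \ref{l:steer} with $t=B$, at every time $n$ the conditional mean of $(Y_{n+m}-Y_n)^2$ is at least $c(B-\delta)^2\ge c$. Put $\rho'=m\lceil\rho/m\rceil$. The terms of
\[
Y_{\rho'}=y+\sum_{k\ge0}\one_{\{\rho>km\}}\big(Y_{(k+1)m}-Y_{km}\big)
\]
are orthogonal, and $|Y_{\rho'}|\le|Y_\rho|+mB\le N+(m+1)B$. Therefore
\begin{equation}\label{e:second}
\frac cm\,\E\rho\le c\sum_{k\ge0}\PP(\rho>km)\le\E Y_{\rho'}^2\le\big(N+(m+1)B\big)\big(\E|Y_\rho|+mB\big).
\end{equation}

Finally, $\tau\wedge N^2=\rho$ unless $|Y_\rho|\ge N$. Thus $\tau\wedge N^2\le\rho+N|Y_\rho|$, and the lemma follows from \eqref{e:first} and \eqref{e:second}.
\end{proof}

\subsection{Following a moving offset}

\begin{proposition}\label{p:track}
There is a constant $C$ with the following property. Let $\kappa\ge0$, let $G\subset\R$ contain $0$, and let $D:G\to\R$ satisfy
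\begin{equation}\label{e:quad}
|D(s)-D(s')|\le\delta+\kappa(s-s')^2\qquad(s,s'\in G).
\end{equation}
Call a time $n$ \emph{bad} if $x_n\ne\bar x_n$, or if $S_n\in G$ and $|\bar S_n-S_n-D(S_n)|>4\delta$. Then for any pasts $\xi,\bar\xi$ there is a coupling of $\PP_\xi$ and $\PP_{\bar\xi}$ such that for all integers $N\ge1$,
\[
\frac1{N^2}\,\E\,\#\{1\le n\le N^2:\ n\text{ is bad}\}\le C\Big(\frac{1+|D(0)|}N+\kappa N\Big).
\]
\end{proposition}

\begin{proof}
We keep a target $u$, initially $D(0)$, and proceed in rounds. A round has two stages.

\emph{Search.} Draw symbols independently until $\xi_n\sim_\ell\bar\xi_n$ and $|\bar S_n-S_n-u|\le\delta$. This stage may be empty.

\emph{Copy.} Then draw each pair of symbols from a maximal coupling of $p(\cdot\mid\xi_n)$ and $p(\cdot\mid\bar\xi_n)$, that is, one which makes the symbols equal with the largest possible probability. End the round as soon as such a step leads to a time $n$ at which one of the following happens:
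\begin{itemize}
\item[(a)] $x_n\ne\bar x_n$. In this case keep the target.
\item[(b)] $x_n=\bar x_n$, $S_n\in G$ and $|D(S_n)-u|>2\delta$. In this case change the target to $D(S_n)$.
\end{itemize}

By \eqref{e:ell}, we have $|\bar S_n-S_n-u|\le2\delta$ during the copy stage as long as the symbols agree. So a copy step that does not end the round never produces a bad time. Also by \eqref{e:ell}, given the history at its start, a round ends by (a) with probability at most $\sum_{k\ge\ell}C_0\vartheta^k\le1/2$.

Let $J\le N^2$ be the number of rounds that start before time $N^2$. Let $y_j$ be the value of $\bar S_n-S_n-u$ at the start of round $j$, with the target of that round. The bad times of a round come from its search stage and its last step. Applying Lemma \ref{l:meet} conditionally at the start of each round, we get
\begin{equation}\label{e:bad}
\E\,\#\{1\le n\le N^2:\ n\text{ is bad}\}\le(C_1+1)N\;\E\sum_{j\le J}(1+|y_j|).
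\end{equation}

Let $W$ be the sum of the absolute changes $|\Delta u|$ of the target up to time $N^2$. We have $|y_1|=|D(0)|$. If round $j$ ends by (a), then $|y_{j+1}|\le2\delta+B$. If it ends by (b), then $|y_{j+1}|\le2\delta+|\Delta u|$. Hence
\begin{equation}\label{e:sum}
\sum_{j\le J}(1+|y_j|)\le|D(0)|+(B+3)J+W.
\end{equation}
At most $W/(2\delta)$ rounds end by (b) before time $N^2$. Among the first $J$ rounds, the expected number ending by (a) is at most $\E J/2$. So $\E J\le1+\E J/2+\E W/(2\delta)$, that is,
\begin{equation}\label{e:rounds}
\E J\le2+\E W/\delta.
\end{equation}

It remains to bound $\E W$. Put $n_0=0$ and let $n_1,n_2,\dots$ be the successive stopping times at which the target changes, with $n_i=\infty$ if there is no $i$-th change. The change at time $n_i$ is $D(S_{n_i})-D(S_{n_{i-1}})$. Its absolute value exceeds $2\delta$, so by \eqref{e:quad} it is at most $2\kappa(S_{n_i}-S_{n_{i-1}})^2$. By orthogonality of martingale increments,
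\begin{equation}\label{e:W}
\E W\le2\kappa\sum_{i\ge1}\E\big(S_{n_i\wedge N^2}-S_{n_{i-1}\wedge N^2}\big)^2=2\kappa\,\E S_{N^2}^2\le2\kappa B^2N^2.
\end{equation}
Substituting \eqref{e:sum}, \eqref{e:rounds} and \eqref{e:W} into \eqref{e:bad} proves the proposition.
\end{proof}

\section{Shear in the fiber}\label{s:fiber}

Put $g(a)=C_f\|a\|^{-1-\gamma}$, with $g(0)=\infty$. For $a,a'\ne0$ we have
\begin{equation}\label{e:lip}
|f(a)-f(a')|\le\|a-a'\|\,\big(g(a)+g(a')\big).
\end{equation}
Indeed, if the shorter arc from $a$ to $a'$ avoids $0$, then the maximum of $g$ on it is attained at an endpoint, and the mean value theorem applies. Otherwise $f(a)\le\|a\|g(a)\le\|a-a'\|g(a)$, and likewise for $a'$.

Fix $\beta$ with $1+\gamma<\beta<2$. This is where we use $\gamma<1$. The function $g^{1/\beta}$ is integrable, and, as in the Marcinkiewicz--Zygmund law of large numbers, we can bound
\[
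g^{(k)}(a):=\sum_{i=0}^{k-1}g(a+i\alpha)\le\Big(\sum_{i=0}^{k-1}g^{1/\beta}(a+i\alpha)\Big)^{\beta}.
\]
By Birkhoff's theorem for $f$ and $g^{1/\beta}$, the sets
\[
\Omega_A=\{a\in\T:\ f^{(k)}(a)\le Ak\ \text{ and }\ g^{(k)}(a)\le Ak^\beta\ \text{ for all }k\ge1\}
\]
increase to a set of full measure as $A\to\infty$.

\begin{lemma}\label{l:fiber}
Let $\Q$ be a regular partition and $\epsilon>0$. There are $\delta\in(0,1)$ and $A>0$ such that, for every $\eta>0$, the following holds for all sufficiently large denominators $q$. For each $\omega\in\T$ there is a Borel set $Z\subset M$ with $\nu(Z)>1-\epsilon$ such that, if
\[
z=(a,b)\in Z,\qquad\bar z=(a+\omega,0),\qquad G=\{s\in\R:K_sz\in Z\},
\]
then some function $D:G\to\R$ satisfies
\begin{enumerate}
\item $\Q(K_{s+D(s)+e}\,\bar z)=\Q(K_sz)$ for $s\in G$ and $|e|\le4\delta$;
\item $|D(0)|\le Aq$;
\item $|D(s)-D(s')|\le\delta+\frac\eta q(s-s')^2$ for $s,s'\in G$.
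\end{enumerate}
\end{lemma}

\begin{proof}
Let $M_\delta$ be the set of points $(a,b)$ for which the rectangle $[a-\delta,a+\delta]\times[b-4\delta,b+4\delta]$ lies in the interior of an atom of $\Q$. By regularity we can choose $\delta$ with $\nu(M_\delta)>1-\epsilon/2$. Choose $A$ so large that $\int_Ef<\epsilon/2$ for every $E\subset\T$ whose measure is at most twice that of $\T\setminus\Omega_A$. Take $q\ge2/\delta$, write $\omega=j\alpha+\theta$ as in \eqref{e:theta}, and set
\[
Z=\{(a,b)\in M_\delta:\ a\in\Omega_A\ \text{ and }\ a+\theta\in\Omega_A\}.
\]
Then $\nu(Z)>1-\epsilon$.

Let $z=(a,b)\in Z$ and $s\in G$. There is a unique integer $k$ with $K_sz=(a',b')$, $a'=a+k\alpha$ and $s=f^{(k)}(a)+b'-b$. Define
\[
D(s)=f^{(k)}(a+\theta)-f^{(k)}(a)+b-f^{(j)}(a+\theta).
\]
Since $\bar z=K_{f^{(j)}(a+\theta)}(a+\theta,0)$, we have
\[
K_{s+D(s)+e}\,\bar z=K_{f^{(k)}(a+\theta)+b'+e}(a+\theta,0)=K_{b'+e}(a'+\theta,0).
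\]
As $(a',b')\in M_\delta$ and $|\theta|\le\delta$, the point $(a'+\theta,b'+e)$ lies in $M$, in the same atom as $(a',b')$. It therefore equals $K_{b'+e}(a'+\theta,0)$, and 1 follows.

For 2, note that $D(0)=b-f^{(j)}(a+\theta)$, where $0\le b<f(a)\le A$ and $0\le f^{(j)}(a+\theta)\le Aq$.

For 3, let $s'\in G$ with $s'>s$, and let $k+r$ be the integer attached to $s'$. Between the times $s$ and $s'$ the orbit crosses at least $r-1$ full columns of $M$, so $0\le r\le1+(s'-s)/\inf f$. Both $a'$ and $a'+\theta$ lie in $\Omega_A$, so \eqref{e:lip} gives
\[
|D(s')-D(s)|=\big|f^{(r)}(a'+\theta)-f^{(r)}(a')\big|\le2A|\theta|r^\beta\le\frac{4A}q\Big(1+\frac{s'-s}{\inf f}\Big)^\beta.
\]
Since $\beta<2$, the right side is at most $\big(C'+\eta(s'-s)^2\big)/q$, where $C'$ depends only on $A,\eta,\beta$ and $f$. Thus 3 holds once $q\ge C'/\delta$.
\end{proof}

\section{Proof of Bernoullicity}\label{s:final}

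\begin{proof}[Proof of Theorem \ref{t:main}]
Let $\mathcal P$ be the partition of $\Sigma$ according to $x_0$. The partitions $\mathcal P\times\Q_k$ increase, and their iterates separate points. By Theorem \ref{t:ornstein} it suffices to show that $\mathcal R=\mathcal P\times\Q$ is VWB for every regular $\Q$.

We take $\varphi$ as in Lemma \ref{l:gordin}. Then $\mathcal R(T^n(x,z))$ is a function of $(\xi_0,z)$ for $n\le0$, so we can use Lemma \ref{l:vwb} with the $\sigma$-algebra generated by $(\xi_0,z)$. The conditional law of $\mathcal R_1^L$ at $(\xi,z)$ is
\[
\Lambda_{\xi,z}=\text{the law of }\big(x_n,\Q(K_{S_n}z)\big)_{1\le n\le L}\text{ under }\PP_\xi.
\]

Fix $\epsilon>0$. Take $\delta$ and $A$ from Lemma \ref{l:fiber}, and then $C$ from Proposition \ref{p:track}. Choose an integer $R\ge C(1+A)/\epsilon$, put $\eta=\epsilon/(CR)$, and take a denominator $q$ large enough for Lemma \ref{l:fiber}. Set $N=Rq$ and $L=N^2$. Finally, fix any past $\bar\xi$ and let
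\[
\Lambda=\int_\T\Lambda_{\bar\xi,(\bar a,0)}\,d\bar a.
\]

Let $\omega\in\T$, and let $Z$ be the corresponding set from Lemma \ref{l:fiber}. For $z=(a,b)\in Z$ and any past $\xi$, apply Proposition \ref{p:track} to the set $G$ and the function $D$ of that lemma, with $\kappa=\eta/q$. The expected fraction of bad times in $[1,L]$ is at most
\[
C\Big(\frac{1+Aq}{Rq}+\eta R\Big)\le2\epsilon.
\]
If $n$ is not bad and $S_n\in G$, then $x_n=\bar x_n$ and $|\bar S_n-S_n-D(S_n)|\le4\delta$. Part 1 of Lemma \ref{l:fiber} then gives $\Q(K_{\bar S_n}\bar z)=\Q(K_{S_n}z)$ for $\bar z=(a+\omega,0)$, so the two words agree at position $n$. Consequently, for all $\xi\in\Sigma^-$ and all $z=(a,b)\in M$,
\[
\bar d\big(\Lambda_{\xi,z},\Lambda_{\bar\xi,(a+\omega,0)}\big)\le\one_{\{z\notin Z\}}+2\epsilon+\frac1L\sum_{n=1}^L\PP_\xi\big(K_{S_n}z\notin Z\big).
\]
The flow preserves $\nu$, so the integral of the right side with respect to $\mu^-\times\nu$ is at most $4\epsilon$.

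For every $a$, the measure $\Lambda$ is the average of $\Lambda_{\bar\xi,(a+\omega,0)}$ over $\omega\in\T$. Convexity of $\bar d$ and Fubini's theorem now give
\[
\int\bar d(\Lambda_{\xi,z},\Lambda)\,d\mu^-(\xi)\,d\nu(z)\le4\epsilon.
\]
Since $\epsilon$ was arbitrary, $\mathcal R$ is VWB by Lemma \ref{l:vwb}.
\end{proof}

\end{document}
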